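\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JC}{\mathrm{JC}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Complex Monge--Amp\`ere equation in two variables]{Polynomial solutions of the complex Monge--Amp\`ere equation in two variables: flatness and Keller pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a plurisubharmonic polynomial on $\C^2$ with $\det(\phi_{i\bar j})=1$. We prove that $\phi=|F|^2+|G|^2+\re f$ for holomorphic polynomials $F,G,f$, where $(F,G)$ has Jacobian determinant one. In particular the K\"ahler metric of $\phi$ is flat. Thus Calabi's question on the flatness of entire solutions, whose answer is negative in general, has a positive answer for polynomials in complex dimension two. No completeness, convexity or growth condition is assumed, and the Jacobian conjecture is not used. Completeness of all these metrics turns out to be equivalent to the Jacobian conjecture in the plane. We also classify the real polynomials with $\det(\phi_{i\bar j})=-1$, which give pp-waves, and we answer a question of Pan and Zhang on entire solutions which are quadratic in one variable.
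\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Entire solutions and the question of Calabi}
Let $\phi$ be a smooth plurisubharmonic function on $\C^n$ with
\begin{equation}\label{eq:MA}
\det(\phi_{i\bar j})=1,\qquad \phi_{i\bar j}=\frac{\partial^2\phi}{\partial z_i\,\partial\bar z_j}.
\end{equation}
Then $(\phi_{i\bar j})$ is a Ricci-flat K\"ahler metric with the Euclidean volume form. The equation is preserved by adding a pluriharmonic function and by composing with a holomorphic map of Jacobian determinant one. So a complex version of the theorem of J\"orgens, Calabi and Pogorelov can at best assert that the metric is flat. The question of flatness goes back to Calabi, see the accounts in \cite{CHS26} and \cite{PZ26}. LeBrun showed that the Taub--NUT metric is a complete nonflat solution on $\C^2$ \cite{LeB91}. Hence the problem is to decide in which classes of functions flatness holds.

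Riebesehl and Schulz treated solutions with bounded complex Hessian \cite{RS84}, Wang those of the form $|z|^2+o(|z|^2)$ \cite{Wan13}, and Li and Sheng the complete ones with a quadratic lower bound \cite{LS18}. Two recent preprints treat convex solutions \cite{CHS26} and solutions comparable to $1+|z|^2$ \cite{CL26}. In all these cases the matrix $(\phi_{i\bar j})$ is constant. Explicit nonquadratic entire solutions were constructed by He \cite{He12} and by Pan and Zhang \cite{PZ26}.

These theorems do not cover the polynomials. For example, $|z_1|^2+|z_2+z_1^2|^2$ solves \eqref{eq:MA} and has nonconstant complex Hessian. To our knowledge the flatness of polynomial solutions has been open in every dimension $n\ge2$.

\subsection{Polynomial solutions}
For holomorphic functions of two variables write $\{f,g\}=f_{z_1}g_{z_2}-f_{z_2}g_{z_1}$. A \emph{Keller pair} is a pair $F,G\in\C[z_1,z_2]$ with $\{F,G\}=1$. A \emph{real polynomial} is a real-valued polynomial in the variables and their conjugates. Every Keller pair gives the solution $|F|^2+|G|^2$ of \eqref{eq:MA}. We show that there are essentially no others.

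\begin{theorem}[flatness]\label{thm:main}
Let $\phi$ be a plurisubharmonic real polynomial on $\C^2$ with $\det(\phi_{i\bar j})=1$. Then there are a Keller pair $(F,G)$ and $f\in\C[z_1,z_2]$ with
\[
\phi=|F|^2+|G|^2+\re f .
\]
In particular the metric $(\phi_{i\bar j})$ is flat.
\end{theorem}

The planar Jacobian conjecture $\JC_2$ states that every Keller pair is an automorphism of $\C^2$. It is open, so a proof of Theorem~\ref{thm:main} has to allow for Keller pairs of unknown shape, and it cannot assume that the metric is complete. The theorem shows that $\JC_2$ is the only remaining obstacle to a global normal form.

\begin{corollary}[completeness]\label{cor:JC}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\JC_2$ holds.
\item Every $\phi$ as in Theorem~\textup{\ref{thm:main}} is carried to $|z_1|^2+|z_2|^2$ by a polynomial automorphism of $\C^2$, up to a pluriharmonic term.
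\item Every $\phi$ as in Theorem~\textup{\ref{thm:main}} defines a complete metric.
\end{enumerate}
For solutions of degree at most $200$ the conclusions of \textup{(b)} and \textup{(c)} hold unconditionally.
\end{corollary}

\subsection{Indefinite signature}
With $z$ and $\bar z$ regarded as independent, \eqref{eq:MA} for $n=2$ is the first heavenly equation of Pleba\'nski \cite{Ple75}. Its real form $\det(\phi_{i\bar j})=-1$ describes Ricci-flat metrics of signature $(2,2)$. Here the pp-waves give well-known nonflat polynomial solutions, and they turn out to be the only ones.

\begin{theorem}[pp-waves]\label{thm:pp}
Let $\phi$ be a real polynomial on $\C^2$ with $\det(\phi_{i\bar j})=-1$. Then there are a Keller pair $(F,G)$, a real polynomial $g$ on $\C$ and $f\in\C[z_1,z_2]$ with
\[
\phi=F\bar G+G\bar F+g(F,\bar F)+\re f .
\]
Conversely, every function of this form is a solution.
\end{theorem}

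\subsection{Solutions quadratic in one variable}
Pan and Zhang studied smooth solutions which are quadratic in one complex variable. They found nonflat ones on cylindrical domains, and asked whether all entire ones are flat \cite[Section~4]{PZ26}. The computation which ends the proof of Theorem~\ref{thm:main}, combined with the Ahlfors--Schwarz lemma, gives the answer.

\begin{theorem}[one quadratic variable]\label{thm:quad}
Let $\phi$ be a smooth plurisubharmonic solution of \eqref{eq:MA} on $\C^2$ which, for every $z_1$, is a polynomial of degree at most two in $z_2,\bar z_2$. Then $\phi=|F|^2+|G|^2+\re f$ with $F,G,f$ entire and $\{F,G\}=1$. In particular the metric is flat.
\end{theorem}

\subsection{A descent on frames}
Theorems~\ref{thm:main} and~\ref{thm:pp} are deduced from one algebraic statement, in which positivity plays no role.

\begin{theorem}[reduction to degree one]\label{thm:frame}
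Let $\phi$ be a real polynomial on $\C^2$ with $\det(\phi_{i\bar j})=\pm1$. There are $x,y\in\C(z_1,z_2)$ with $\{x,y\}=1$ such that, up to a pluriharmonic term, $\phi=\sum_i\pm|f_i|^2$ with all $f_i\in\C(x)+\C(x)\,y$.
\end{theorem}

We start from $(x,y)=(z_1,z_2)$ and lower the degree of the $f_i$ in $y$ step by step. The leading coefficients of $\phi$, for a family of weights in the variables $z$, all depend on a single function $s$ of $\bar z$. We show that the derivation $\{s,\cdot\}$ acts nilpotently on $\phi$, and that $\bar s$ is the first coordinate of a pair of smaller degree. The main difficulty comes from leading forms with a multiple root which moves with $\bar z$. It is resolved by Lemma~\ref{lem:key}, applied once directly and once after complex conjugation.

\begin{remark}[attribution]
Expansions along Puiseux roots, and the constancy of the ratio of degrees used in Lemma~\ref{lem:ratio}, are classical in the study of a single Keller pair \cite{Abh77}, \cite{Moh83}. For the description of valuations by discs see \cite{FJ04}. Lemma~\ref{lem:control} is a form of the basic property of Rees valuations. The technique of moving the weights until a new term joins the leading form, and then comparing the weight of the determinant with that of the right side, is used for the ordinary Hessian determinant by Adamus and Hajto \cite{AH26}, who follow a strategy of Q.~Tang.
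\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} introduces frames and charts. Section~\ref{sec:path} constructs the function $s$, and Section~\ref{sec:roots} analyzes moving multiple roots. Theorem~\ref{thm:frame} is proved in Section~\ref{sec:descent}. Section~\ref{sec:low} solves the equation in low degree and derives the other results stated above. Section~\ref{sec:end} says what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Results from the literature}
The following facts are quoted without proof. Only the first is needed for Theorems~\ref{thm:main}, \ref{thm:pp} and~\ref{thm:frame}.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E:Lur} A field $L$ with $\C\subset L\subset\C(z_1,z_2)$ of transcendence degree one is of the form $\C(s)$. If $L$ contains a nonconstant polynomial, then $s$ can be taken to be a polynomial, and $L\cap\C[z_1,z_2]=\C[s]$ \cite[Chapter~1]{Sch00}.
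\item\label{E:inj} An injective polynomial map $\C^2\to\C^2$ is a polynomial automorphism \cite{BBR62}.
\item\label{E:Moh} A Keller pair of degree at most $100$ is an automorphism \cite{Moh83}.
\item\label{E:Ahl} Let $\rho\ge0$ be continuous on the disc $|x|<R$, and smooth with $(\log\rho)_{x\bar x}\ge\rho^2$ where $\rho>0$. Then $\rho\le R/(R^2-|x|^2)$ \cite{Ahl38}.
\end{enumerate}

\subsection{Polarization and frames}
Let $\phi$ be a real polynomial with $\det(\phi_{i\bar j})=c$, where $c=\pm1$. We remove its pluriharmonic terms and diagonalize the Hermitian matrix of the remaining coefficients. This gives
\begin{equation}\label{eq:diag}
\phi=\sum_{i=1}^r\pm f_i\bar f_i ,
\end{equation}
with polynomials $f_i$ such that $1,f_1,\dots,f_r$ are linearly independent. Let $V$ be the span of $f_1,\dots,f_r$. Every nonzero element of $V$ is nonconstant. Since $c\ne0$, the space $V$ contains two algebraically independent elements.

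A \emph{frame} is a pair $x,y\in\C(z_1,z_2)$ with $\{x,y\}=1$ and $V\subset\C(x)[y]$. Its \emph{degree} is $N=\max_i\deg_yf_i\ge1$. The pair $(z_1,z_2)$ is a frame. Given a frame, put
\[
K=\C(x,y),\qquad K'=\C(\bar x,\bar y).
\]
On $K$ the bracket is the Jacobian determinant in $(x,y)$, and $K'$ carries the conjugate bracket. We regard $\bar x,\bar y$ as independent of $x,y$, so that $\phi\in V\otimes\bar V\subset K\otimes K'$. All tensor products are over $\C$. For a field $\FF\supset\C$ we extend the bracket of $K$ to $K\otimes\FF$ by $\FF$-linearity. For any local coordinates $(s,w)$ on the $(\bar x,\bar y)$-plane the equation becomes
\begin{equation}\label{eq:pol}
\{\partial_s\phi,\partial_w\phi\}\;ds\wedge dw=c\;d\bar x\wedge d\bar y .
\end{equation}

\subsection{Charts}
A \emph{chart} is one of the following substitutions, together with the rational number $A$ indicated.
\begin{enumerate}[label=\textup{(\roman*)}]
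\item The \emph{top chart} is $x=u$, $y=t$, with $A=1$.
\item A \emph{disc} is $x=t$ or $x=x_0+t^{-1}$, $x_0\in\C$, together with $y=a(t)+t^\gamma u$. Here $\gamma\in\Q$, and $a$ is a Puiseux series in $t^{-1}$ which is algebraic over $\C(t)$. We put $A=\gamma+1$ if $x=t$, and $A=\gamma-1$ otherwise. The choice of $x(t)$ is the \emph{place} of the disc, and $a$ is its \emph{center}.
\end{enumerate}
A chart expands every element of $K\otimes\FF$ as a Puiseux series in $t^{-1}$ with coefficients in $\C(u)\otimes\FF$. We write $\deg$ for the degree in $t$. In every chart
\[
\{f,g\}=\pm t^{-A}[f,g],\qquad [f,g]=t(f_tg_u-f_ug_t).
\]
For functions $F,G$ of $u$ one has
\begin{equation}\label{eq:br}
[Ft^a,Gt^b]=(aFG_u-bF_uG)\,t^{a+b}.
\end{equation}
In particular $\deg[f,g]\le\deg f+\deg g$.

Fix a place and a center, and let $f=\sum_jc_j(t)(y-a)^j$ be a nonzero element of $\C(x)[y]\otimes\FF$. Then
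\begin{equation}\label{eq:slope}
\deg f=\max_j\,(\deg c_j+j\gamma).
\end{equation}
This function of $\gamma$ is nondecreasing, convex and piecewise linear, with finitely many break points, all rational. The leading coefficient of $f$ is a polynomial in $u$. Its degree is the right slope of \eqref{eq:slope}, and its order at $u=0$ is the left slope. Replacing $a$ by a series $a_1$ with $\deg(a-a_1)\le\gamma$ does not change degrees, and it changes leading coefficients by a translation of $u$.

\begin{lemma}\label{lem:val}
Let $\nu$ be a discrete valuation of $K$, trivial on $\C$, whose residue field is transcendental over $\C$. If some element of $V$ has a pole at $\nu$, then $-\nu$ is a positive multiple of the degree function of a chart.
\end{lemma}
\begin{proof}
If $\nu$ is trivial on $\C(x)$, it is the place $y=\infty$ of $\C(x)(y)$, because $V\subset\C(x)[y]$. This is the top chart.

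Otherwise let $k$ be the algebraic closure of $\C(x)$, and extend $\nu$ to $k(y)$. After scaling, the values are rational, and $-\nu|_k$ is the degree in $t$ for an embedding of $k$ into the Puiseux series at some place. An element with transcendental residue is a product of an element of $k$ and of factors $(y-a)^{\pm1}$ with $a\in k$. Divide each $y-a$ by the power $t^\gamma$ of the same value. The residue field of $k$ is $\C$, so one of the quotients $u=(y-a)t^{-\gamma}$ has transcendental residue. Then $-\nu(\sum c_ju^j)=\max\deg c_j$ for all $c_j\in k$, which is the degree function of a disc.
\end{proof}

\subsection{Critical charts}
In a chart put $d=\deg\phi=\max_i\deg f_i$. By \eqref{eq:pol},
\begin{equation}\label{eq:2d}
2d\ge A .
\end{equation}
Write the leading term of $\phi$ as $\Phi t^d$, with
\begin{equation}\label{eq:Phi}
\Phi=\sum_i\sigma_i(u)\,v_i ,
\end{equation}
where the $\sigma_i\in\C(u)$ are linearly independent and so are the $v_i\in\bar V$. The span $S\subset\bar V$ of the $v_i$ is the \emph{leading space} of the chart. By \eqref{eq:diag}, $\dim S$ is the codimension in $V$ of the elements of degree less than $d$.

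A chart is \emph{critical} if $d>0$ and $\dim S\ge2$. A disc is \emph{active} if $d>0$ and $\Phi$ depends on $u$. A critical disc is active. By \eqref{eq:slope}, an active disc stays active when $\gamma$ is increased, and $d$ then grows with slope at least one.

\begin{lemma}\label{lem:control}
Let $\FF\supset\C$ be a field. Every nonzero element of $V\otimes\FF$ has positive degree in some critical chart.
\end{lemma}
\begin{proof}
By expanding in a basis of $\FF$ over $\C$ we reduce to a nonzero $f\in V$. Let $X$ be the normalization in $K$ of the closure of the image of $(1:f_1:\dots:f_r)$. It is a normal projective surface with a finite map $\pi\colon X\to\mathbb P^r$. Since $f$ is nonconstant, it has a pole along an irreducible curve $E\subset X$. The image $\pi(E)$ lies in the hyperplane at infinity, and it is a curve because $\pi$ is finite. Hence the elements of $V$ whose pole order along $E$ is not maximal have codimension at least two. The chart given by Lemma~\ref{lem:val} for $E$ is therefore critical.
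\end{proof}

\begin{lemma}\label{lem:walk}
If some chart has $A>d>0$, then some critical disc has $A>d$.
\end{lemma}
\begin{proof}
The top chart has $A=1\le N=d$, so the given chart is a disc. Let $\delta_0>0$ be its value of $A-d$. While $\Phi$ is independent of $u$, an increase of $\gamma$ raises $A$ and leaves $d$ fixed. So there are active discs at the same place with $A-d\ge\delta_0$.

For all of them \eqref{eq:2d} gives $d\ge\delta_0$ and $A\ge2\delta_0$, so $\gamma$ is bounded below. In an active disc some $f_i$ has a nonconstant leading coefficient, so the disc can be centered at a root of $f_i\in\C(x)[y]$. There are finitely many such roots. For each of them the set of admissible $\gamma$, if nonempty, has a least element by \eqref{eq:slope}. Choose an admissible disc with least $\gamma$.

If it is not critical, then $\Phi=\sigma(u)v$ with $\sigma\in\C[u]$ nonconstant. After a change of center $\sigma(0)=0$. Then $d$ has left slope at least one, while $A$ has slope one. A slightly smaller $\gamma$ gives an active disc with $A-d\ge\delta_0$, a contradiction.
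\end{proof}

\section{Leading coefficients along a path of discs}\label{sec:path}

From here to the end of Section~\ref{sec:descent} we fix a frame of degree $N\ge2$. Starting from an active disc we let $\gamma$ tend to infinity. Two invariants are transported along this path from the top chart. One is the field determined by the leading space, and the other is the ratio of the degrees of two derivatives of $\phi$.

\begin{lemma}[the field of leading coefficients]\label{lem:L}
There is a subfield $L=\C(s)$ of $K'$, algebraically closed in $K'$, which contains the leading space of the top chart and of every active disc with $2d>A$.
\end{lemma}
\begin{proof}
Take a chart with $d>0$ and $2d>A$, for instance the top chart. The terms of degree $2d$ in $[\partial_{\bar x}\phi,\partial_{\bar y}\phi]=\pm t^A$ vanish. By \eqref{eq:br}, the functions $\partial_{\bar x}\Phi$ and $\partial_{\bar y}\Phi$ of $u$ have zero Wronskian, so they are linearly dependent over $K'$. Since the $\sigma_i$ in \eqref{eq:Phi} are independent, a nonzero derivation of $K'$ annihilates all $v_i$. Hence the algebraic closure of $\C(S)$ in $K'$ has transcendence degree one. It is determined by any nonzero element of $S$.

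Now start from an active disc with $2d>A$ and increase $\gamma$. The inequality $2d>A$ persists. By \eqref{eq:slope} the space $S$ is constant between break points, and at a break point it contains the leading spaces of both adjacent intervals. For large $\gamma$ it is contained in the leading space of the top chart. So all these charts give the same field $L$, and $L=\C(s)$ by \ref{E:Lur}.
\end{proof}

Let $D=\{s,\cdot\}$, a derivation of $K'$ with kernel $L$. Let $\FF$ be the field of meromorphic germs at a general point of the $(\bar x,\bar y)$-plane, and choose $\tau\in\FF$ with $ds\wedge d\tau=d\bar x\wedge d\bar y$. In the coordinates $(s,\tau)$ one has $\partial_\tau=D$ on $K'$. Put
\[
P=\partial_s\phi,\qquad Q=\partial_\tau\phi=D\phi ,
\]
so that $[P,Q]=\pm t^A$ in every chart.

In the top chart and in every active disc $\deg P=d$. Indeed, if $2d>A$, then the $v_i$ lie in $\C(s)$ and their derivatives are linearly independent over $\C$, so $\partial_s\Phi\ne0$. If $2d=A$, the claim follows from $\deg P+\deg Q\ge A$. In these charts let $P_0t^d$ and $Q_0t^e$ be the leading terms of $P$ and $Q$. Then $d+e\ge A$, and \eqref{eq:br} gives
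\begin{equation}\label{eq:PQ}
d\,P_0\,\partial_uQ_0-e\,Q_0\,\partial_uP_0=
\begin{cases}0&\text{if }d+e>A,\\ \pm1&\text{if }d+e=A.\end{cases}
\end{equation}

In the top chart $e=\deg_yQ\le N-1$, since $D\Phi=0$, and $d+e\ge2>A$. If $e=0$ there, then $Q=Q_0$ is independent of $x$ and $y$ by \eqref{eq:PQ}, which is impossible. Hence
\begin{equation}\label{eq:beta}
\beta:=\frac{\deg_yQ}{N}\qquad\text{satisfies}\qquad 0<\beta\le1-\frac1N .
\end{equation}
An active disc is \emph{regular} if $d+e=A$ and $e=\beta d$. A critical chart is \emph{singular} if $d+e>A$ and $e=\beta d$. In both cases $2d>A$, so $S\subset L$.

\begin{lemma}[ratio of degrees]\label{lem:ratio}
A critical chart is either singular, or it is a disc from which a regular disc is obtained by replacing $\gamma$ with some $\gamma_1\ge\gamma$.
\end{lemma}
\begin{proof}
If the top chart is critical, it is singular. Take a critical disc and increase $\gamma$. Let $p\ge1$ and $q\ge0$ be the degrees of $P_0$ and $Q_0$ in $u$, that is, the right slopes of $d$ and $e$. The function $d+e-A$ has right slope $p+q-1\ge0$, and this slope is positive for large $\gamma$. So the set where $d+e>A$ is a half-line.

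On this half-line the highest terms of \eqref{eq:PQ} give $dq=ep$. Thus $e/d$ is constant there, and equal to its limit $\beta$. If the half-line contains the initial value of $\gamma$, the chart is singular. Otherwise its end point is a regular disc.
\end{proof}

\begin{lemma}[regular discs]\label{lem:regular}
In a regular disc $\deg D^k\phi\le0$ for all $k\ge N$. If a regular disc exists, then $D^k\phi=0$ for large $k$.
\end{lemma}
\begin{proof}
The polynomial $P_0$ is nonconstant, and its roots are simple by \eqref{eq:PQ}. Suppose $[P_0t^d,Ht^b]=0$ with $b<d$ and $0\ne H\in\FF[u]$. By \eqref{eq:br} the order of $H$ at a root of $P_0$ is $b/d<1$. So $b=0$, and then $H\in\FF$.

Put $W=d-e$, so that $W\ge d/N$ by \eqref{eq:beta}. Let $\phi_k$ be $D^k\phi$ minus its coefficient of $t^0u^0$. For $k\ge1$ one has $\deg\phi_k\le e<d$, and the leading term of a nonzero $\phi_k$ does not lie in $\FF$. By the first paragraph, $\deg[P,\phi_k]=d+\deg\phi_k$. Differentiating $[P,Q]=\pm t^A$ in $\tau$ gives, for $k\ge1$,
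\[
[P,\phi_{k+1}]=-\sum_{j=1}^k\binom kj\,[\partial_s\phi_j,\phi_{k+1-j}] .
\]
Since $\deg\phi_1=d-W$, induction yields $\deg\phi_k\le d-kW$ for all $k\ge1$. This proves the first assertion.

The degree takes finitely many values on the finite-dimensional $\FF$-space $(V+\C)\otimes\FF$. Hence $\phi_k=0$ for large $k$. Then $D^k\phi$ lies both in $V\otimes\FF$ and in $\FF$, so it is zero.
\end{proof}

\section{Moving multiple roots}\label{sec:roots}

In a singular chart $P_0$ has a multiple root which depends on $s$. We study it by two further degenerations. The first sends $(\bar x,\bar y)$ to infinity along a general fiber of $s$, and the second localizes at the root.

The field $K'$ is a function field in one variable over $L$. An \emph{end} is a place of $K'/L$ at which some element of $\bar V$ has a pole. Ends exist, because $\bar V\not\subset L$. Fix an end and an element $w\in K'$ with a simple pole there. Let $\Lambda$ be the algebraic closure of $L$. Then $K'\subset\Lambda((w^{-1}))$. In this section $\partial_s$ is taken at fixed $w$, so it acts on the coefficients of these series. Define integers $n\ge1$ and $\kappa$ by
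\begin{equation}\label{eq:kappa}
n=\max_{v\in\bar V}\deg_wv,\qquad
d\bar x\wedge d\bar y=\bigl(\omega w^\kappa+O(w^{\kappa-1})\bigr)\,ds\wedge\frac{dw}w,\quad\omega\in\Lambda^\times .
\end{equation}
Let $T\in V\otimes\Lambda$ be the coefficient of $w^n$ in $\phi$. It is nonzero.

\begin{lemma}[singular charts]\label{lem:key}
In a singular chart the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A\le d$.
\item For every end with $n\ge\kappa$ one has $\deg T\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix any end. By \eqref{eq:pol},
\begin{equation}\label{eq:end}
[\partial_s\phi,\,w\partial_w\phi]=\pm t^A\bigl(\omega w^\kappa+O(w^{\kappa-1})\bigr).
\end{equation}

\emph{Step 1, the first degeneration.} Expand $\phi=\sum\phi_{ij}t^iw^j$ with $\phi_{ij}\in\C(u)\otimes\Lambda$, $i\le d$ and $j\le n$. Since $S\subset L$, the only term with $i=d$ is $\Phi t^d$. Discard the terms with $i=0$ and $\phi_{0j}\in\Lambda$, which do not affect \eqref{eq:end}. Some term with $j=n$ remains, because $T\notin\Lambda$. Let $\varepsilon>0$ be the minimum of $(d-i)/j$ over the remaining terms with $j\ge1$. Then
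\begin{equation}\label{eq:degT}
\deg T\le\max(0,\,d-n\varepsilon).
\end{equation}
Give $t$ the weight $1$ and $w$ the weight $\varepsilon$. The part of highest weight is
\[
\psi=\sum_{j=0}^n\psi_j\,t^{d-j\varepsilon}w^j,\qquad\psi_0=\Phi,
\]
and $\psi_j\ne0$ for some $j\ge1$. The part of weight $2d$ of \eqref{eq:end} gives
\begin{equation}\label{eq:psi}
[\partial_s\psi,\,w\partial_w\psi]\in\{0,\ \pm\omega t^Aw^\kappa\}.
\end{equation}

\emph{Step 2, the root.} The function $P_0=\partial_s\Phi=\sum\sigma_i(u)\,\partial_sv_i$ is a tensor of rank $\dim S\ge2$ in $\C(u)\otimes\Lambda$, and its finite poles lie in $\C$. If all its zeros in $\Lambda$ lay in $\C$, it would have rank one. So it has a zero $\alpha\in\Lambda\setminus\C$, and $\alpha'=\partial_s\alpha\ne0$. Let $m$ be the multiplicity of $\alpha$. By \eqref{eq:PQ} the order of $Q_0$ at $\alpha$ is $\beta m$. This is an integer and $0<\beta<1$, so $m\ge2$.

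\emph{Step 3, the second degeneration.} Put $\eta=u-\alpha$. All $\psi_j$ are regular at $\alpha$. If $d-j\varepsilon=0$, replace $\psi_j$ by $\psi_j-\psi_j(\alpha)$. This does not affect \eqref{eq:psi}, and by Step~1 a nonzero $\psi_j$ stays nonzero. For $j\ge1$ with $\psi_j\ne0$ write
\[
\psi_j=b_j\eta^{m_j}+O(\eta^{m_j+1}),\qquad b_j\in\Lambda^\times,\quad m_j\ge0 .
\]
Since $\partial_s\eta=-\alpha'$,
\[
\partial_s\psi_j=-\alpha'm_jb_j\,\eta^{m_j-1}+O(\eta^{m_j}).
\]
The last formula also holds for $j=0$, with $m_0=m+1$ and a suitable $b_0\ne0$.

Let $\theta$ be the maximum of $(m+1-m_j)/j$ over these $j\ge1$. Put
\[
\xi=w\,t^{-\varepsilon}\eta^{-\theta},\qquad
g(\xi)=\sum_{m_j+j\theta=m+1}b_j\xi^j,\qquad \vartheta=\xi\frac d{d\xi},
\]
and
\begin{equation}\label{eq:pq}
p=(m+1)g-\theta\,\vartheta g,\qquad q=\vartheta g .
\end{equation}
The polynomial $g$ is nonconstant, and $g(0)\ne0$. Give $\eta$, $w$, $t$ the orders $1$, $\theta$, $0$. The parts of lowest order of $\partial_s\psi$ and $w\partial_w\psi$ are $-\alpha't^d\eta^mp(\xi)$ and $t^d\eta^{m+1}q(\xi)$. So the part of order $2m$ of their bracket is $-\alpha't^{2d}\eta^{2m}B(\xi)$, where
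\begin{align*}
B&=(dp-\varepsilon\vartheta p)\bigl((m+1)q-\theta\vartheta q\bigr)-(mp-\theta\vartheta p)(dq-\varepsilon\vartheta q)\\
&=d\,pq-(d\theta-m\varepsilon)\,p\,\vartheta q+\bigl(d\theta-(m+1)\varepsilon\bigr)\,q\,\vartheta p .
\end{align*}
By \eqref{eq:psi}, either $B=0$, or $B$ is a nonzero multiple of $\xi^\kappa$ and
\begin{equation}\label{eq:alt}
\kappa\theta=2m,\qquad A=2d-\kappa\varepsilon .
\end{equation}

\emph{Step 4, the first coefficient.} Let $k$ be the least positive exponent in $g$. The coefficient of $\xi^k$ in $B$ is $kb_k\,p(0)\bigl(d-k(d\theta-m\varepsilon)\bigr)$. It vanishes, because $k\theta=m+1-m_k<2m$. With $l=m-m_k$ we get
\begin{equation}\label{eq:l}
k\theta=l+1,\qquad k\varepsilon=\frac{dl}m .
\end{equation}
Since $\varepsilon>0$, the integer $l$ is at least one. If $m_k=0$, then $d-k\varepsilon=0$, and this was excluded by the normalization in Step~3. Hence $0<m_k<m$ and $\theta>0$, and
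\[
B=\frac dk\Bigl(k\,pq-p\,\vartheta q+\frac{m_k}m\,q\,\vartheta p\Bigr).
\]

\emph{Step 5, $B\ne0$.} We have $p(0)\ne0$, and the coefficient of $\xi^k$ in $p$ is $m_kb_k\ne0$. So $p$ has a root $\xi_0\ne0$, say of multiplicity $\mu$. If $B=0$, then
\[
\frac{\vartheta q}q=k+\frac{m_k}m\,\frac{\vartheta p}p ,
\]
and $q$ vanishes at $\xi_0$ to the order $\mu'=\mu m_k/m$, with $0<\mu'<\mu$. But \eqref{eq:pq} gives $\vartheta p=(m+1)q-\theta\,\vartheta q$. At $\xi_0$ the left side has order $\mu-1$ and the right side has order $\mu'-1$, a contradiction.

Therefore \eqref{eq:alt} holds. Together with \eqref{eq:l} it gives
\[
\kappa\varepsilon=\frac{2m\varepsilon}\theta=\frac{2l}{l+1}\,d\ \ge\ d .
\]
Now (a) follows from \eqref{eq:alt}, and (b) from \eqref{eq:degT}.
\end{proof}

\begin{remark}
The configuration of this proof is not contradictory in itself. The function
\[
\phi=\frac{(y+sx)^3}{3x}+w(y+sx)
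\]
satisfies $\{\partial_s\phi,\partial_w\phi\}=w$. For $x=t$, $y=tu$ it has $d=A=2$, $e=1$ and $P_0=(u+s)^2$, and at $w=\infty$ it has $n=1$ and $\kappa=2$. In the next section we use the symmetry between the two groups of variables, which this example lacks.
\end{remark}

\section{Proof of the reduction to degree one}\label{sec:descent}

We first combine the two parts of Lemma~\ref{lem:key} by complex conjugation to find a regular disc. The new frame is then built from $s$.

\begin{proposition}\label{prop:exists}
Every frame of degree $N\ge2$ has a regular disc.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:ratio} every critical chart is singular. Choose an end. By Lemma~\ref{lem:control}, $T$ has positive degree in some critical chart. So $n<\kappa$ by Lemma~\ref{lem:key}(b).

The end is a discrete valuation of $K'$ whose residue field contains $\C(s)$. Conjugation carries it to a valuation of $K$ at which the largest pole order on $V$ is $n$. By Lemma~\ref{lem:val} there is a chart whose degree function is $\lambda$ times this pole order, for some $\lambda>0$. In this chart $d=\lambda n$ and $\deg\bar w=\lambda$, while $\bar s$ has degree zero and a nonconstant leading coefficient. By \eqref{eq:br}, $\deg[\bar s,\bar w]=\lambda$. By \eqref{eq:kappa}, $\deg\{\bar s,\bar w\}=\lambda(1-\kappa)$. Hence
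\[
A=\lambda\kappa>\lambda n=d>0 .
\]
Lemma~\ref{lem:walk} gives a critical disc with $A>d$. It is singular, which contradicts Lemma~\ref{lem:key}(a).
\end{proof}

\begin{proposition}[descent]\label{prop:descent}
If there is a frame of degree $N\ge2$, then there is a frame of degree less than $N$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:exists} and Lemma~\ref{lem:regular}, a power of $D$ annihilates $\phi$, and hence $\bar V$. As $\bar V\not\subset L$, there is $v\in K'$ with $D^2v=0\ne Dv$. Put $\zeta=v/Dv$. Then $\{s,\zeta\}=D\zeta=1$. Since $\ker D=L$, the kernel of $D^k$ consists of the polynomials in $\zeta$ over $L$ of degree less than $k$. Thus $\bar V\subset\C(s)[\zeta]$, and $(\bar s,\bar\zeta)$ is a frame.

Let $M$ be its degree, so that $D^M\phi$ is a nonzero element of $V\otimes L$. Suppose $M\ge N$. We show that $\deg D^M\phi\le0$ in every critical chart of the frame $(x,y)$, which contradicts Lemma~\ref{lem:control}.

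Choose a place of $K'/L$ at which $\zeta$ has a pole. It is an end. Since $d\bar x\wedge d\bar y=ds\wedge d\zeta$, the pole order of $\zeta$ is $\kappa$. So $n=M\kappa\ge\kappa$, and $T\in\Lambda^\times\cdot D^M\phi$. In a singular chart the claim is therefore Lemma~\ref{lem:key}(b).

Any other critical chart is a disc which becomes regular at some $\gamma_1\ge\gamma$, by Lemma~\ref{lem:ratio}. At $\gamma_1$ the claim holds by Lemma~\ref{lem:regular}. It then holds at $\gamma$, because the degree \eqref{eq:slope} is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Frames exist, and by Proposition~\ref{prop:descent} a frame of least degree has degree one.
\end{proof}

\section{Low degree in one variable}\label{sec:low}

It remains to integrate the equation in a frame of degree one. We write $\equiv$ for equality up to a pluriharmonic term.

\begin{lemma}\label{lem:one}
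Let $(x,y)$ be a frame of degree one. Then there are $F\in\C(x)$ and $G\in\C(x)[y]$ with $\{F,G\}=1$ such that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi\equiv\pm\bigl(|G|^2+c\,|F|^2\bigr)$.
\item $c=-1$ and $\phi\equiv F\bar G+G\bar F+g$, with $g\in\C(x)\otimes\C(\bar x)$ real.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\phi=a\,y\bar y+by+\bar b\bar y+g$ with $a,b,g\in\C(x)\otimes\C(\bar x)$, where $a$ and $g$ are real.

Let $a\ne0$. The coefficient of $y\bar y$ in the equation gives $aa_{x\bar x}=a_xa_{\bar x}$. So $a$ is a product of a function of $x$ and a function of $\bar x$, and since it is real, $a=\pm|\sigma|^2$ with $\sigma\in\C(x)$. After a change of the sign of $\phi$ we may take $a=|\sigma|^2$. In the coordinates $x$ and $Y=\sigma y$ we have $\phi=Y\bar Y+hY+\bar h\bar Y+g$ with $h=b/\sigma$, and the equation reads
\begin{equation}\label{eq:lin}
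h_{x\bar x}Y+\overline{h_{x\bar x}}\,\bar Y+g_{x\bar x}-|h_{\bar x}|^2=c\,|\sigma|^{-2}.
\end{equation}
Thus $h_{x\bar x}=0$, that is, $h=h_1+\bar h_2$ with $h_1,h_2\in\C(x)$. Put $G=Y+h_2$ and $g_1=g-|h_2|^2$. Then $\phi\equiv|G|^2+g_1$ and $(g_1)_{x\bar x}=c\,|\sigma|^{-2}$. Fixing a general value of $\bar x$ in the last identity shows that $1/\sigma$ has a primitive $F\in\C(x)$. So $g_1\equiv c\,|F|^2$ and $\{F,G\}=1$, which is (i).

Let $a=0$. The equation is $-|b_{\bar x}|^2=c$. So $c=-1$, and $b_{\bar x}$ is a unit of $\C(x)\otimes\C(\bar x)$. This ring is the localization of the factorial ring $\C[x,\bar x]$ at the nonzero polynomials in one of the two variables. Its units are therefore products of a function of $x$ and a function of $\bar x$. It follows that $b=\sigma\bar F+b_1$ with $\sigma,F,b_1\in\C(x)$, and $|\sigma F'|=1$. With $G=\sigma y$ we get $\phi\equiv F\bar G+G\bar F+g$, and $\{F,G\}=\sigma F'$ is a constant of modulus one. Multiplying $F$ and $G$ by the same constant of modulus one gives (ii).
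\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pp}]
Apply Theorem~\ref{thm:frame} and Lemma~\ref{lem:one}. We have to show that the rational functions obtained can be taken to be polynomials. Suppose that $\phi\equiv\sum c_{ij}g_i\bar g_j$, where the matrix $(c_{ij})$ is invertible and the rational functions $g_i$ are linearly independent modulo constants. Comparison with \eqref{eq:diag} in $(K/\C)\otimes(K'/\C)$ shows that all $g_i$ lie in $V+\C$, so they are polynomials.

In case (i) this shows that $(F,G)$ is a Keller pair. If $c=1$, only this case occurs, and plurisubharmonicity selects the positive sign. If $c=-1$, the form $\pm(|G|^2-|F|^2)$ equals $F_1\bar G_1+G_1\bar F_1$ after a linear change of $(F,G)$ of determinant one.

In case (ii) write $g\equiv g_0\bar F+F\bar g_0+\sum_{i\ge1}\pm|g_i|^2$ with $g_i\in\C(x)$, where $F,g_1,g_2,\dots$ are linearly independent modulo constants. Replace $G$ by $G+g_0$, which preserves $\{F,G\}=1$. Then $F$, $G$ and the $g_i$, $i\ge1$, are polynomials. By \ref{E:Lur}, $F$ and these $g_i$ lie in $\C[h]$ for one nonconstant polynomial $h$. Since $h$ is surjective and $dF$ has no zero, $F$ has degree one in $h$. Hence $g_i\in\C[F]$.

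In all cases the remaining term is a pluriharmonic real polynomial, so it is $\re f$ with $f\in\C[z_1,z_2]$. The converse in Theorem~\ref{thm:pp} is immediate in the local coordinates $(F,G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:JC}]
Theorem~\ref{thm:main} shows that (a) implies (b), and (b) clearly implies (c). Assume (c), and let $(F,G)$ be a Keller pair. It is a local isometry from $\C^2$, with the complete metric of $|F|^2+|G|^2$, to the Euclidean $\C^2$. So it is a covering map, hence bijective, and \ref{E:inj} gives (a). Finally, in Theorem~\ref{thm:main} one has $\deg\phi\ge2\max(\deg F,\deg G)$. The last assertion follows from \ref{E:Moh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Put $(x,y)=(z_1,z_2)$ and write
\[
\phi=a\,y\bar y+2\re(b_2y^2+b_1y)+g ,
\]
with coefficients which are smooth functions of $x\in\C$, and $a>0$. The coefficients of $y^2$ and $y\bar y$ in \eqref{eq:MA} give
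\[
a\,(b_2)_{x\bar x}=2a_x(b_2)_{\bar x},\qquad aa_{x\bar x}-|a_x|^2=4\,|(b_2)_{\bar x}|^2 .
\]
By the first equation $(b_2)_{\bar x}=a^2\bar q$ with $q$ entire. By the second, $\rho=2a|q|$ satisfies $(\log\rho)_{x\bar x}=\rho^2$ where $q\ne0$. Letting $R\to\infty$ in \ref{E:Ahl} gives $q=0$.

So $b_2$ is holomorphic, and the term $2\re(b_2y^2)$ can be dropped. Moreover $\log a$ is harmonic, so $a=|\sigma|^2$ with $\sigma$ entire and without zeros. Now \eqref{eq:lin} holds with $c=1$, $Y=\sigma y$ and $h=b_1/\sigma$. Hence $h=h_1+\bar h_2$ with $h_1,h_2$ entire. As in Lemma~\ref{lem:one}, $\phi\equiv|F|^2+|G|^2$, where $F$ is a primitive of $1/\sigma$ and $G=\sigma y+h_2$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

In both signatures the polynomial solutions on $\C^2$ are now described in terms of Keller pairs. The descent never inverts such a pair, since a frame is not required to generate the field $\C(z_1,z_2)$. This is why the classification is independent of $\JC_2$, and also why it does not decide $\JC_2$.

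We prove nothing for $n\ge3$. The argument depends on two facts which are special to the plane. Two leading forms with zero bracket are, up to a factor, rational powers of each other, and the valuations which occur are joined to the top chart by paths of discs. Whether every plurisubharmonic polynomial solution of \eqref{eq:MA} on $\C^n$, $n\ge3$, is flat is left open.

\end{document}
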